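\documentclass[a4paper]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\title{A short proof of Freiman's theorem in an arbitrary nilpotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pord}{P_{\textup{ord}}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tointon's theorem that a $K$-approximate subgroup $A$ of an $s$-step nilpotent group lies in a coset nilprogression of rank at most $K^{O_s(1)}$ that in turn lies in $A^{K^{O_s(1)}}$. The finite subgroup is chosen once, at the outset, by a packing argument valid in every group. Modulo this subgroup a fixed power of $A$ contains no non-trivial subgroup, and this allows one to argue as though there were no torsion.
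\end{abstract}

\tableofcontents

\section{Introduction}

Freiman's theorem \cite{freiman} says that a finite set of integers with a small sumset is a dense subset of a progression of low rank. Green and Ruzsa \cite{green-ruzsa} extended it to all abelian groups, where a finite subgroup has to be added to the progression. In non-abelian groups the corresponding question is usually posed for the following sets, introduced by Tao \cite{tao}. We write $AB=\{ab:a\in A,b\in B\}$, and $A^n$ for the product of $n$ copies of $A$.

\begin{definition}[Approximate group]
A finite subset $A$ of a group is a \emph{$K$-approximate group} if $1\in A=A^{-1}$ and $A^2\subset XA$ for some set $X$ with $|X|\le K$.
\end{definition}

\begin{remark}
Discarding redundant elements, we may take $X\subset\langle A\rangle$. We do not need $X$ to be symmetric. As is customary, $K$ is always an integer with $K\ge2$, so that constants can be absorbed into powers of $K$. By `$s$-step nilpotent' we mean nilpotent of class at most $s$, where $s\ge1$.
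\end{remark}

There are several non-abelian versions of a progression.

\begin{definition}[Progressions]
Let $x=(x_1,\ldots,x_k)$ be a tuple of elements of a nilpotent group and $L=(L_1,\ldots,L_k)$ a tuple of positive integers. The associated \emph{ordered progression} is
\[
\Pord(x;L):=\{x_1^{l_1}\cdots x_k^{l_k}:|l_i|\le L_i\}.
\]
The \emph{nilprogression} $P^*(x;L)$ is the set of values of words in the $x_i^{\pm1}$ that have, for each $i$, at most $L_i$ occurrences of $x_i^{\pm1}$. The \emph{nilpotent progression} $P(x;L)$ is a certain ordered progression on the basic commutators in the $x_i$; see Definition~\ref{def:nilp.prog}. In each case $k$ is called the \emph{rank}.
\end{definition}

Breuillard, Green and Tao \cite{bgt} described arbitrary approximate groups in terms of finite subgroups and nilprogressions, by an argument that gives no effective bounds. Effective bounds were obtained by Breuillard and Green \cite{bg} in torsion-free nilpotent groups, and then by Tointon in all nilpotent groups. Our purpose is to give a short proof of the last result.

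\begin{theorem}[Tointon {\cite[Theorem 1.5]{tointon}}]\label{thm:main}
Let $A$ be a $K$-approximate subgroup of an $s$-step nilpotent group $G$. Then there are a subgroup $H$ of $G$ normalised by $A$, a tuple $x\in G^k$ with $k\le K^{O_s(1)}$, and lengths $L=(L_1,\ldots,L_k)$ for which
\[
A\subset HP^*(x;L)\subset HP(x;L)\subset A^{K^{O_s(1)}}.
\]
\end{theorem}

\begin{remark}
It follows that $|HP(x;L)|\le\exp(K^{O_s(1)})|A|$, and that $H$ is trivial if $G$ is torsion free.
\end{remark}

The proof in \cite{tointon} is an induction on the step, and its main difficulty is torsion. Each use of the Green--Ruzsa theorem produces a finite subgroup of some section of $G$. These subgroups, or certain commutators of their lifts, must be placed in normal subgroups of $\langle A\rangle$ that still lie in $A^{K^{O_s(1)}}$. This is done in \cite[Propositions 7.1--7.3]{tointon} by a second induction, which involves images of multi-variable homomorphisms, Sylow decompositions, the Burnside basis theorem and further uses of the Green--Ruzsa theorem. The later proof in \cite{polylog} is the simplest that we know of, and gives sharper bounds. It streamlines the induction on the step but still relies on those propositions, versions of which also appear in the book \cite[\S\S6.5--6.6]{book}.

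We dispense with all of that material by choosing $H$ before the induction starts. Proposition~\ref{prop:key} finds, in any group, a normal subgroup $H\subset A^{K^{O(m)}}$ modulo which $A^m$ contains no non-trivial \emph{normal} subgroup. Lemma~\ref{lem:central} shows that in a nilpotent group a somewhat smaller power of $A$ then contains no non-trivial subgroup at all, even modulo a term of the upper central series. Consequently every subgroup produced by the Green--Ruzsa theorem during the induction is trivial.

The induction yields an ordered progression. The following result converts it into the two progressions of Theorem~\ref{thm:main}.

\begin{prop}[cf.\ {\cite[Proposition C.1]{tointon}}]\label{prop:progs}
Progressions of rank $k\ge1$ in an $s$-step nilpotent group satisfy
\[
\Pord(x;L)\subset P^*(x;L)\subset P(x;L)\subset\Pord(x;L)^{(2k)^{O_s(1)}}.
\]
\end{prop}

We give a short proof of this too. The saving comes from deducing the third inclusion from the second, which makes the commutator expansions of \cite[Appendix B]{tointon} unnecessary. Apart from elementary facts about central series, the only results that we quote without proof are the abelian theorem of Green and Ruzsa and Hall's basis theorem.

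Several of the ingredients have precedents. Passing to a quotient with no small subgroups is a standard step in the solution of Hilbert's fifth problem, and it is carried out for approximate groups in \cite{bgt}, ineffectively and after shrinking $A$. The packing argument in Proposition~\ref{prop:key} is due to Gleason, and was brought to approximate groups by Breuillard, Green and Tao \cite[Lemma 3.1]{dimension}; we use it in the form of \cite[Lemma 2.1]{resid}. The closest antecedents of Proposition~\ref{prop:key} are Propositions 3.1 and 4.1 of Tointon's paper \cite{resid}, the second of which bounds a chain of normal subgroups in this way when $G$ is nilpotent and $G=A\cdot Z(G)$. Lemma~\ref{lem:central} is a quantitative form of Mal'cev's observation that a group with torsion-free centre has torsion-free upper central factors (see \cite[\S5.2]{robinson}). The induction of Section~\ref{sec:nss} is a variant of the torsion-free argument of \cite[\S4]{tointon} and \cite[\S3]{polylog}. What appears to be new is the reduction, with polynomial bounds and without shrinking $A$, to a case in which that argument suffices.

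Section~\ref{sec:tools} contains standard tools. We remove small subgroups in Section~\ref{sec:small}, carry out the induction in Section~\ref{sec:nss} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:conclusion}. Proposition~\ref{prop:progs} is proved in the two appendices.

\section{Tools from the literature}\label{sec:tools}

Nothing in this section is new, but we include the proofs that are short.

\begin{lemma}\label{lem:basic}
Let $A$ be a $K$-approximate subgroup of a group $G$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For every $n\ge1$ we have $|A^n|\le K^{n-1}|A|$.
\item If $\pi$ is a homomorphism defined on $G$ then $\pi(A)$ is a $K$-approximate group and $|A|\le|\pi(A)||A^2\cap\ker\pi|$.
\item If $\Gamma$ is a subgroup of $G$ then $A^4\cap\Gamma$ is a $K^7$-approximate group.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A^2\subset XA$ then $A^n\subset X^{n-1}A$ and $\pi(A)^2\subset\pi(X)\pi(A)$. This gives (i) and the first part of (ii). For the second part, note that the fibre of $\pi|_A$ through $a$ lies in $a(A^2\cap\ker\pi)$. Finally, $(A^4\cap\Gamma)^2$ is covered by the sets $yA\cap\Gamma$ with $y\in X^7$, and if such a set has an element $g$ then it lies in $g(A^2\cap\Gamma)$. This gives (iii).
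\end{proof}

We use the abelian theorem in the following form, written multiplicatively. Better bounds are given by \cite[Theorem 1.1]{sanders}, but we do not need them.

\begin{theorem}[Green--Ruzsa {\cite[\S\S4--5]{green-ruzsa}}]\label{thm:gr}
If $A$ is a $K$-approximate subgroup of an abelian group then there are a subgroup $U$ and an ordered progression $P$ of rank at most $K^{O(1)}$ such that $UP\subset A^4$ and $|UP|\ge\exp(-K^{O(1)})|A|$.
\end{theorem}

A product of ordered progressions is an ordered progression, whose rank is the sum of their ranks, and the inverse of an ordered progression is one of the same rank. Chang's covering argument \cite{chang} (see also \cite[Proposition 2.4]{tointon}) therefore gives the following statement.

\begin{lemma}[Chang]\label{lem:chang}
Let $A$ be a $K$-approximate subgroup of a nilpotent group and let $M\ge K$ be an integer. Suppose that $Q\subset A^M$ is an ordered progression of rank at most $M$ with $|Q|\ge2^{-M}|A|$. Then there is an ordered progression $Q'$ of rank at most $M^{O(1)}$ such that $A\subset Q'\subset A^{M^{O(1)}}$.
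\end{lemma}
\begin{proof}
Put $B_0=Q$. As long as there is a set $S_{n+1}\subset A$ of size $2K$ for which the translates $B_na$ with $a\in S_{n+1}$ are disjoint, choose one and put $B_{n+1}=B_nS_{n+1}$. Since
\[
(2K)^n2^{-M}|A|\le|B_n|\le|A^{M+n}|\le K^{M+n}|A|,
\]
this stops at some $n\le M\log_2(2K)$. Let $S\subset A$ be maximal such that the translates $B_na$ with $a\in S$ are disjoint. Then $|S|<2K$, and maximality gives
\[
A\subset B_n^{-1}B_nS=S_n^{-1}\cdots S_1^{-1}Q^{-1}QS_1\cdots S_nS.
\]
Replace each factor $T$ other than $Q^{\pm1}$ by the ordered progression $\prod_{a\in T}\{a^{-1},1,a\}$, which contains $T$. The result is an ordered progression of rank at most $R:=2M+2K(2n+1)$ that contains $A$ and lies in $A^R$.
\end{proof}

\section{Small subgroups}\label{sec:small}

This section contains everything that we need in order to deal with torsion. The first result supplies the subgroup $H$ of Theorem~\ref{thm:main}, and makes no use of nilpotence.

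\begin{prop}[Key proposition]\label{prop:key}
Let $A$ be a $K$-approximate subgroup of a group $G$ and let $m$ be a positive integer. Then there is a normal subgroup $H$ of $G$ with
\[
H\subset A^{(m+2)K^{m+2}}
\]
such that the image of $A^m$ in $G/H$ contains no non-trivial normal subgroup of $G/H$.
\end{prop}
\begin{proof}
Consider chains $\{1\}=N_0\subset N_1\subset\cdots\subset N_r$ of normal subgroups of $G$, with $r\ge0$, such that
\begin{equation}\label{eq:chain}
N_i\subset A^{m+2}N_{i-1}\quad\text{and}\quad N_i\not\subset A^2N_{i-1}\qquad(1\le i\le r).
\end{equation}
Given such a chain, put $g_0=1$. For $i\ge1$, write some element of $N_i\setminus A^2N_{i-1}$ as $g_ih$ with $g_i\in A^{m+2}$ and $h\in N_{i-1}$, so that $g_i$ also lies in $N_i\setminus A^2N_{i-1}$. If $j<i$ then $g_j\in N_{i-1}$, and so $g_i\notin A^2g_j$. The sets $Ag_0,\ldots,Ag_r$ are therefore disjoint subsets of $A^{m+3}$, and Lemma~\ref{lem:basic}~(i) gives $r+1\le K^{m+2}$.

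We may thus fix a chain satisfying \eqref{eq:chain} with $r$ as large as possible. The set $A^2N_r$ lies in $A^{2+(m+2)r}\subset A^{(m+2)K^{m+2}}$, and in particular is finite. Let $H$ be maximal among the normal subgroups of $G$ with $N_r\subset H\subset A^2N_r$.

Suppose that $N$ is a normal subgroup of $G$ with $H\subset N\subset A^mH$. Then $N_r\subset N\subset A^{m+2}N_r$. Since $N$ cannot be appended to the chain, we must have $N\subset A^2N_r$, and so $N=H$ by the choice of $H$.
\end{proof}

In a nilpotent group one can pass from normal subgroups to arbitrary ones by taking commutators. We write $[g,h]=g^{-1}h^{-1}gh$, and denote the upper central series of $G$ by $\{1\}=Z_0\subset Z_1\subset\cdots$. Thus $Z_{i+1}/Z_i$ is the centre of $G/Z_i$, and $Z_s=G$ if $G$ is $s$-step nilpotent.

\begin{lemma}\label{lem:central}
Let $G$ be an $s$-step nilpotent group generated by a set $A$ with $1\in A=A^{-1}$, and let $m$ be a positive integer. Suppose that $A^{4^{s-1}m}$ contains no non-trivial normal subgroup of $G$. Then for every $j\ge0$ the image of $A^m$ in $G/Z_j$ contains no non-trivial subgroup.
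\end{lemma}
\begin{proof}
Otherwise there is some $g\notin Z_j$ with $\langle g\rangle\subset A^mZ_j$. For some $i$ with $j\le i\le s-1$ we then have
\begin{equation}\label{eq:descent}
g\in Z_{i+1}\setminus Z_i\quad\text{and}\quad\langle g\rangle\subset A^mZ_i.
\end{equation}
Suppose that $i\ge1$. As $g$ is not central modulo $Z_{i-1}$, there is some $a\in A$ for which $h:=[g,a]$ lies in $Z_i\setminus Z_{i-1}$. Given $n\in\Z$, write $g^n=bz$ with $b\in A^m$ and $z\in Z_i$. Both $h$ and $z$ are central modulo $Z_{i-1}$, and $a^{-1}ga=gh$, so
\[
h^n\equiv[g^n,a]\equiv[b,a]\pmod{Z_{i-1}}.
\]
Since $[b,a]\in A^{2m+2}\subset A^{4m}$, this shows that \eqref{eq:descent} holds with $(h,i-1,4m)$ in place of $(g,i,m)$.

After at most $s-1$ such steps we reach $i=0$. At that point \eqref{eq:descent} exhibits a non-trivial central, and hence normal, subgroup inside $A^{4^{s-1}m}$, contrary to hypothesis.
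\end{proof}

\section{The case of no small subgroups}\label{sec:nss}

We now carry out the induction on the step. Its hypothesis concerns all subgroups, normal or not, and so is inherited by subsets.

\begin{prop}\label{prop:nss}
Let $A$ be a $K$-approximate subgroup of an $s$-step nilpotent group $G$, and suppose that $A^{4^s}$ contains no non-trivial subgroup. Then there is an ordered progression $Q$ of rank at most $K^{O_s(1)}$ such that
\[
A\subset Q\subset A^{K^{O_s(1)}}.
\]
\end{prop}
\begin{proof}
We may assume that $A$ generates $G$. By Lemma~\ref{lem:chang}, it is enough to find an ordered progression inside $A^{K^{O_s(1)}}$ of rank at most $K^{O_s(1)}$ and size at least $\exp(-K^{O_s(1)})|A|$.

Let $\pi$ be the projection of $G$ onto the abelian group $G/Z_{s-1}$. By Lemma~\ref{lem:central} with $m=4$, the set $\pi(A^4)$ contains no non-trivial subgroup. Theorem~\ref{thm:gr}, applied to $\pi(A)$, therefore gives $P=\Pord(y_1,\ldots,y_r;L)$ with
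\begin{equation}\label{eq:abelian}
r\le K^{O(1)},\qquad P\subset\pi(A^4),\qquad|P|\ge\exp(-K^{O(1)})|\pi(A)|.
\end{equation}
If $s=1$ then $\pi$ is the identity and we are done, so let $s\ge2$ and assume the proposition for $s-1$.

Put $y_0=1$, and for $0\le i\le r$ set
\[
G_i:=\pi^{-1}(\langle y_i\rangle),\qquad A_i:=A^4\cap G_i.
\]
The group $G_i/Z_{s-2}$ is generated by its central subgroup $Z_{s-1}/Z_{s-2}$ and one further element, so it is abelian. Hence $G_i$ is $(s-1)$-step nilpotent. Moreover, $A_i$ is a $K^7$-approximate group by Lemma~\ref{lem:basic}~(iii), and $A_i^{4^{s-1}}\subset A^{4^s}$ contains no non-trivial subgroup. By induction there are ordered progressions $Q_i$ of rank at most $K^{O_s(1)}$ with $A_i\subset Q_i\subset A^{K^{O_s(1)}}$.

The ordered progression $Q_1\cdots Q_rQ_0$ has rank at most $K^{O_s(1)}$ and lies in $A^{K^{O_s(1)}}$, so it remains to estimate its size. For $i\ge1$ and $|l|\le L_i$ we have $y_i^l\in\pi(A^4)$ by \eqref{eq:abelian}, and hence $y_i^l\in\pi(A_i)$. Thus $\pi(A_1\cdots A_r)\supset P$, and so $A_1\cdots A_r$ meets at least $|P|$ cosets of $\ker\pi$. As $A_0=A^4\cap\ker\pi$, it follows that
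\[
|Q_1\cdots Q_rQ_0|\ge|A_1\cdots A_rA_0|\ge|P||A_0|\ge\exp(-K^{O(1)})|A|,
\]
the last inequality by \eqref{eq:abelian} and Lemma~\ref{lem:basic}~(ii).
\end{proof}

\section{Conclusion of the general case}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $A$ generates $G$. Let $H\subset A^{K^{O_s(1)}}$ be the normal subgroup given by Proposition~\ref{prop:key} with $m=4^{2s-1}$, and let $\bar A$ be the image of $A$ in $G/H$. Lemma~\ref{lem:central}, applied in $G/H$ with $m=4^s$ and $j=0$, shows that $\bar A^{4^s}$ contains no non-trivial subgroup.

Proposition~\ref{prop:nss} now gives an ordered progression of rank $k\le K^{O_s(1)}$ that contains $\bar A$ and lies in $\bar A^{K^{O_s(1)}}$. Lifting its generators arbitrarily to $x_1,\ldots,x_k\in G$, we obtain
\[
A\subset H\Pord(x;L)\subset HA^{K^{O_s(1)}}\subset A^{K^{O_s(1)}}.
\]
Proposition~\ref{prop:progs} then gives
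\[
A\subset HP^*(x;L)\subset HP(x;L)\subset H\Pord(x;L)^{(2k)^{O_s(1)}}\subset A^{K^{O_s(1)}}.\qedhere
\]
\end{proof}

\appendix

\section{Basic commutators and nilpotent progressions}\label{sec:collect}

The first inclusion of Proposition~\ref{prop:progs} is immediate from the definitions. In this appendix we define nilpotent progressions and prove the second.

The \emph{formal commutators} in $x_1,\ldots,x_k$ are the expressions obtained from these letters by repeatedly forming brackets $[a,b]$. For such an expression $c$, let $\chi_i(c)$ be the number of occurrences of $x_i$ in $c$. The \emph{weight} of $c$ is $|c|:=\sum_i\chi_i(c)$, and we write $L^{\chi(c)}:=\prod_iL_i^{\chi_i(c)}$. Fix a total order $\prec$ on formal commutators such that $x_1\prec\cdots\prec x_k$ and such that $a\prec b$ whenever $|a|<|b|$. Our arguments apply to any such order, and in particular to those of \cite{tointon}.

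\begin{definition}[Basic commutators {\cite[\S11.1]{hall}}]
Each $x_i$ is \emph{basic}. A bracket $[a,b]$ is \emph{basic} if $a$ and $b$ are basic, $a\succ b$, and either $a$ is one of the $x_i$ or $a=[a',a'']$ with $a''\preceq b$.
\end{definition}

Let $c_1\prec\cdots\prec c_t$ be the basic commutators of weight at most $s$. There are $O_s(1)$ ways of bracketing at most $s$ letters, so $t\le(2k)^{O_s(1)}$.

\begin{definition}[Nilpotent progression \cite{bg}]\label{def:nilp.prog}
For elements $x_1,\ldots,x_k$ of an $s$-step nilpotent group and positive integers $L_1,\ldots,L_k$, set
\[
P(x;L):=\{c_1^{l_1}\cdots c_t^{l_t}:|l_i|\le L^{\chi(c_i)}\}.
\]
\end{definition}

We shall run the collecting process of \cite[\S11.1]{hall}, but move all copies of a given commutator at once, as in Lazard elimination. The next lemma measures the cost of doing so. Throughout, an occurrence of the inverse of a symbol counts as an occurrence of that symbol.

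\begin{lemma}\label{lem:conj}
Let $u,v$ be elements of an $s$-step nilpotent group, and put $v_0=v$ and $v_{q+1}=[v_q,u]$. For every $n\in\Z$, the element $u^{-n}vu^n$ is the value of a word in $v_0,\ldots,v_{s-1}$ in which each $v_q$ occurs at most $|n|^q$ times, where $0^0=1$.
\end{lemma}
\begin{proof}
We have $v_s=1$, and
\[
u^{-1}v_pu=v_pv_{p+1},\qquad uv_pu^{-1}=v_p(uv_{p+1}u^{-1})^{-1}.
\]
Hence each of $u^{-1}v_pu$ and $uv_pu^{-1}$ is a word in $v_p,\ldots,v_{s-1}$ with no symbol occurring twice; for the second, use downward induction on $p$. The lemma is trivial for $n=0$. If it holds for $n$, then conjugating once more by $u$ or $u^{-1}$ gives a word in which $v_q$ occurs at most $\sum_{p\le q}|n|^p\le(|n|+1)^q$ times.
\end{proof}

\begin{prop}\label{prop:collect}
In an $s$-step nilpotent group, $P^*(x;L)\subset P(x;L)$.
\end{prop}
\begin{proof}
Call a word in the symbols $c_i,\ldots,c_t$ and their inverses \emph{$i$-admissible} if each symbol $c$ occurs at most $L^{\chi(c)}$ times, and every symbol of the form $[a,c_j]$ that occurs has $j<i$. The words defining $P^*(x;L)$ are $1$-admissible, and only the empty word is $(t+1)$-admissible. It therefore suffices to show that an $i$-admissible word $w$ equals $c_i^lw'$ in the group, with $|l|\le L^{\chi(c_i)}$ and $w'$ an $(i+1)$-admissible word.

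Put $u=c_i$ and move every occurrence of $u$ in $w$ to the front. This produces a power $u^l$ with $|l|\le L^{\chi(u)}$, and replaces each remaining letter $v^{\pm1}$ by $(u^{-n}vu^n)^{\pm1}$, where $n$ is the exponent sum of $u$ to the right of that letter. Thus $|n|\le L^{\chi(u)}$. Expand these conjugates by Lemma~\ref{lem:conj}, and delete those $v_q$ of weight greater than $s$, which are trivial in the group. Let $w'$ be the resulting word.

Each $v$ here satisfies $v\succ u$, and if $v=[a,b]$ then $b\prec u$. It follows that every $v_q$ is basic, that $v_q\succ u$, and that if $v_q=[a,c_j]$ then $j\le i$. Furthermore, as $v$ is not of the form $[a,u]$, the formal commutator $v_q$ determines both $v$ and $q$. It therefore occurs in $w'$ at most $L^{\chi(v)}(L^{\chi(u)})^q=L^{\chi(v_q)}$ times, and so $w'$ is $(i+1)$-admissible.
\end{proof}

\section{Powers of basic commutators}\label{sec:powers}

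In this appendix we prove the third inclusion of Proposition~\ref{prop:progs}. As in \cite[Appendix C]{tointon}, we approximate a power of a commutator by commutators of powers, splitting the exponent in the manner of \cite[Lemma 4.3]{bg}, and use downward induction on the weight. The error in the approximation is controlled by Proposition~\ref{prop:collect} and the following classical theorem, in which $\Gamma_1\supset\Gamma_2\supset\cdots$ denotes the lower central series.

\begin{theorem}[Hall's basis theorem {\cite[Theorem 11.2.4]{hall}}]\label{thm:hall}
Let $F$ be the free group on $x_1,\ldots,x_k$ and let $n\ge1$. Every element of $F/\Gamma_{n+1}(F)$ can be written uniquely as $\prod_cc^{l_c}$ with $l_c\in\Z$, the product being over the basic commutators of weight at most $n$ in increasing order.
\end{theorem}

Recall also that the commutator induces bilinear maps
\[
\Gamma_i/\Gamma_{i+1}\times\Gamma_j/\Gamma_{j+1}\to\Gamma_{i+j}/\Gamma_{i+j+1}
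\]
(see \cite[Chapter 10]{hall}). By induction, any bracketing $\alpha$ of $n$ arguments therefore satisfies
\begin{equation}\label{eq:multilinear}
\alpha(g_1^{l_1},\ldots,g_n^{l_n})\equiv\alpha(g_1,\ldots,g_n)^{l_1\cdots l_n}\pmod{\Gamma_{n+1}}
\end{equation}
for all integers $l_1,\ldots,l_n$.

\begin{proof}[Proof of Proposition~\ref{prop:progs}]
Only the third inclusion remains. It is preserved by homomorphisms, so we may work in the free $s$-step nilpotent group on $x_1,\ldots,x_k$. Define the symmetric sets
\[
B:=\bigcup_{i=1}^k\{x_i^l:|l|\le L_i\},\qquad
D_n:=\{1\}\cup\bigcup_{|c_i|\ge n}\{c_i^l:|l|\le L^{\chi(c_i)}\},
\]
and put $C=s4^s$. We claim that
\begin{equation}\label{eq:recursion}
D_n\subset B^CD_{n+1}^{C^st}\qquad(1\le n\le s).
\end{equation}
Since $D_{s+1}=\{1\}$ and $t\le(2k)^{O_s(1)}$, applying this $s$ times gives
\[
P(x;L)\subset D_1^t\subset B^{(2k)^{O_s(1)}},
\]
which is enough because $B\subset\Pord(x;L)$.

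To prove \eqref{eq:recursion}, it suffices to consider an element $c^l$ with $c$ basic of weight exactly $n$ and $|l|\le L^{\chi(c)}$. Write $c=\alpha(g_1,\ldots,g_n)$, where $\alpha$ is a bracketing and each $g_j$ is one of the $x_i$, and let $M_j$ be the corresponding length $L_i$. Then $|l|\le M_1\cdots M_n$, so repeated division with remainder gives
\[
l=\sum_{j=1}^nM_1\cdots M_{j-1}d_j\qquad\text{with }|d_j|\le M_j.
\]
Set
\[
w:=\prod_{j=1}^n\alpha\big(g_1^{M_1},\ldots,g_{j-1}^{M_{j-1}},g_j^{d_j},g_{j+1},\ldots,g_n\big).
\]
By \eqref{eq:multilinear} we have $w\equiv c^l\pmod{\Gamma_{n+1}}$. A bracketing of $n$ arguments expands into a product of at most $4^{n-1}$ of those arguments and their inverses, so $w\in B^C$.

Now $B^C\subset P^*(x;CL)$, so Proposition~\ref{prop:collect} gives
\[
w=c_1^{e_1}\cdots c_t^{e_t}\qquad\text{with }|e_i|\le C^sL^{\chi(c_i)}.
\]
Reducing modulo $\Gamma_{n+1}$ and using the uniqueness in Theorem~\ref{thm:hall}, we see that $c$ has exponent $l$ in this product, and that every other $c_i$ of weight at most $n$ has exponent $0$. Each factor $c_i^{e_i}$ with $|c_i|>n$ lies in $D_{n+1}^{C^s}$. Hence $w\in c^lD_{n+1}^{C^st}$, and so $c^l\in B^CD_{n+1}^{C^st}$, which proves \eqref{eq:recursion}.
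\end{proof}

\end{document}
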